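\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\stopthm}{\hfill$\square$\medskip}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fe}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\into}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Closed Einstein $G_2$-Structures]{Closed Einstein $G_2$-Structures
with Cohomogeneity One or Coassociative Symmetry}
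\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

In \cite{Br}, Bryant found that the Ricci curvature of a closed
$G_2$-structure is tied very tightly to its torsion. Recall that a
$G_2$-structure on a 7-manifold $M$ is a 3-form $\fe$ whose stabilizer at each
point is the compact group $G_2$. It determines a Riemannian metric $g$ and an
orientation. If $d\fe=0$, then $d{*\fe}=\tau\wedge\fe$ for a unique 2-form
$\tau$, the torsion. When $\tau=0$, the holonomy of $g$ lies in $G_2$ and $g$ is
Ricci-flat. Bryant raised the question whether $g$ can be Einstein with
$\tau\neq0$, even locally.

Bryant \cite{Br} and Cleyton-Ivanov \cite{CI} showed that this cannot happen if
$M$ is compact. Fern\'andez-Fino-Manero \cite{FFM} excluded left-invariant
structures on solvable groups, and Payne \cite{P} excluded all complete
metrics. The local question is of a different nature. For the analogous
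question about almost K\"ahler Einstein metrics, incomplete examples do exist
\cite{NP}, and they have continuous symmetry. Moreover the Einstein condition is
one member of a one-parameter family of equations on $\tau$ introduced in
\cite{Br}, and Ball \cite{Ba} has constructed solutions of several of the
others.

We do not answer Bryant's question in general. We answer it, with no
completeness or boundary hypothesis, for two of the standard symmetry
reductions in $G_2$ geometry. Throughout, $M$ is connected, and a symmetry of
$\fe$ is a vector field whose local flow preserves $\fe$. Our first result
concerns cohomogeneity one.

\begin{theorem}\label{cohomone}
Let $\fe$ be a closed $G_2$-structure whose metric is Einstein. Suppose $\fe$
has a unimodular Lie algebra of symmetries whose orbits of largest dimension
are hypersurfaces. Then $\tau=0$.
\end{theorem}

This covers all cohomogeneity one actions of compact, semisimple or nilpotent
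groups. (Cohomogeneity one $G_2$-structures for compact simple groups were
studied by Cleyton-Swann \cite{CS}.) Our second result concerns structures
depending on three variables. A 4-dimensional submanifold is coassociative if
$\fe$ restricts to zero on it.

\begin{theorem}\label{coassoc}
Let $\fe$ be a closed $G_2$-structure whose metric is Einstein. Suppose $\fe$
has four commuting, pointwise independent symmetries whose orbits are
coassociative. Then $\tau=0$.
\end{theorem}

This includes the semi-flat coassociative fibrations of Baraglia \cite{Bar},
but we do not assume that the distribution orthogonal to the orbits is
integrable. Both classes contain non-flat torsion-free structures; see
\cite{BS}, \cite{Bar}.

Both proofs are built on the 1-form
$$
X=\tfrac16{*(\tau\wedge\tau\wedge\tau)}.
$$
Bryant showed that in the Einstein case $X$ has constant divergence, which is
positive unless $\tau=0$. We need a companion fact which we have not seen in
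the literature.

\begin{proposition}\label{closed}
If the metric of a closed $G_2$-structure is Einstein, then $dX=0$.
\end{proposition}

It follows that the orbits of commuting symmetries are often automatically
coassociative.

\begin{corollary}\label{rank}
Let $\fe$ be a closed $G_2$-structure with Einstein metric and $\tau\neq0$, and
let $\fg$ be its Lie algebra of symmetries. Then $[\fg,\fg]$ has no
4-dimensional abelian subalgebra. If $H^1(M,\R)=0$, then no 4-torus acts
effectively on $M$ preserving $\fe$.
\end{corollary}

The known nonexistence results rest on integrating $\dv X$, which cannot be
done for a germ. We get around this by continuing the germ along the geodesics
normal to a hypersurface. The continuation may become singular. However $X$
stays bounded, which keeps the volume of the parallel hypersurfaces from
decaying in one of the two directions, and we show that no singularity can form
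without such decay. The argument does not require a group.

\begin{theorem}\label{main}
Let $\fe$ be a closed $G_2$-structure on $I\times N$, where $I$ is an open
interval, whose metric is Einstein and has the form $g=dt^2+g_t$. Suppose that
\begin{enumerate}
\item the metrics $g_t$ span a finite-dimensional space of tensor fields on $N$;
\item the mean curvature of $\{t\}\times N$ and the function $X(\pa_t)$ depend
only on $t$;
\item the pullback of $X$ to $\{t\}\times N$ is coclosed for $g_t$.
\end{enumerate}
Then $\tau=0$.
\end{theorem}

Theorem~\ref{cohomone} follows quickly from this. For Theorem~\ref{coassoc} the
main difficulty is to show that the integral curves of $X$ are geodesics. We
integrate part of the structure equations along these curves, and then examine
the zeros of the resulting functions in the complex domain.

The paper is organized as follows. In \S\ref{einstein} we recall Bryant's form
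of the Einstein condition and prove Proposition~\ref{closed}. In
\S\ref{extension} we prove Theorems~\ref{main} and \ref{cohomone}. In
\S\ref{orbits} we prove Theorem~\ref{coassoc} and Corollary~\ref{rank}.
\S\ref{appendix} is an appendix containing two lemmas which do not involve
$G_2$.

\section{Closed $G_2$-Structures and the Einstein Condition}\label{einstein}

Our reference for this material is \cite{Br}. At each point there is an
oriented orthonormal coframe $e^1,\dots,e^7$ in which
\begin{equation}\label{model}
\fe=e^7\wedge\omega+\operatorname{Re}\Omega,\qquad
\psi:=*\fe=\tfrac12\omega^2+\operatorname{Im}\Omega\wedge e^7 .
\end{equation}
Here $\omega=\omega_1+\omega_2+\omega_3$, $\omega_j=e^{2j-1}\wedge e^{2j}$, and
$\Omega=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6)$. The 2-forms $\alpha$ with
$\alpha\wedge\psi=0$ make up the Lie algebra $\fg_2$. By the conjugacy of
maximal tori, each of them can be written $\sum a_j\omega_j$ with $\sum a_j=0$
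in some such coframe. In particular no element of $\fg_2$ has rank 2.

Suppose $d\fe=0$. The following facts are proved in \S4.6 of \cite{Br}. One has
$d\psi=\tau\wedge\fe$ with $\tau\wedge\psi=0$. The scalar curvature is
$-\frac12|\tau|^2$. The metric is Einstein if and only if
$$
d\tau=\tfrac3{14}|\tau|^2\fe+\tfrac12{*(\tau\wedge\tau)} .
$$
In this case $|\tau|$ is constant. If it is nonzero, we can rescale so that
$|\tau|^2=7$. We then say that $\fe$ is a {\it normalized Einstein structure}.
For such a structure,
\begin{equation}\label{dtau}
\Ric=-\tfrac12g,\qquad d\tau=\tfrac32\fe+\beta,\qquad
\beta:=\tfrac12{*(\tau\wedge\tau)} .
\end{equation}
Note that $d\beta=0$.

At a point write $\tau=\sum a_j\omega_j$ and $u=a_1a_2a_3$. Since $\sum a_j=0$
and $\sum a_j^2=7$, the $a_j$ are the roots of $a^3-\frac72a-u$. With sums over
the cyclic permutations $(i,j,k)$ of $(1,2,3)$, we have
\begin{equation}\label{normalform}
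X=ue^7,\qquad \beta=e^7\wedge\sum a_ia_j\,\omega_k,\qquad
a_ia_j=a_k^2-\tfrac72 .
\end{equation}
Changing the signs of $e^2,e^4,e^6,e^7$ preserves \eqref{model} and replaces
$u$ by $-u$, so we can take $u=|X|$. Since $\sum a_ia_j=-\frac72$ and
$\sum(a_ia_j)^2=\frac{49}4$, we recover Bryant's identity
\begin{equation}\label{divX}
d{*X}=\tfrac12\tau^2\wedge d\tau
=\sum a_ia_j\left(\tfrac32+a_ia_j\right)\vol=7\vol .
\end{equation}
In particular $\{u\neq0\}$ is dense. On this set the kernel of $\tau$ is spanned
by $e_7$.

\bigskip
\noindent
{\it Proof of Proposition~\ref{closed}.}
We can assume that $\fe$ is normalized. From \eqref{normalform},
$$
\tau\wedge\fe=-e^7\wedge\sum a_k\,\omega_i\wedge\omega_j,\qquad
\tau\wedge\beta=e^7\wedge\sum\left(\tfrac72a_k-u\right)\omega_i\wedge\omega_j .
$$
Hence
$$
X\wedge\psi=-\tau\wedge\left(\beta+\tfrac72\fe\right).
$$
The right-hand side is closed by \eqref{dtau}, because
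$\fe\wedge\fe=\fe\wedge\beta=\beta\wedge\beta=0$. Also
$X\wedge d\psi=X\wedge\tau\wedge\fe=0$. Thus $dX\wedge\psi=0$, that is,
$dX\in\fg_2$.

On the other hand, differentiating $X\wedge\beta=0$ gives $dX\wedge\beta=0$.
Where $u\neq0$, the 2-form $\sum a_ia_j\omega_k$ is nondegenerate on the
6-dimensional space $e_7^\perp$, so wedging with it is injective on 2-forms.
Therefore $dX$ vanishes on $e_7^\perp$ and has rank at most 2. So $dX=0$ on a
dense set.
\stopthm

We also need the known fact that $\fe$ and $\tau$ satisfy a closed first order
system once the metric is given; see \S2 of \cite{LW}.

\begin{lemma}\label{system}
There are universal polynomial expressions $\mathcal P_1$, $\mathcal P_2$,
formed using the metric and the Hodge star, such that every closed
$G_2$-structure satisfies
\begin{equation}\label{frob}
\nabla\fe=\mathcal P_1(\fe,\tau),\qquad
\nabla\tau=\mathcal P_2(\fe,\tau,\operatorname{Rm}),
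\end{equation}
where $\operatorname{Rm}$ is the curvature tensor of $g$.
\end{lemma}
\begin{proof}
The derivative $\nabla_Y\fe$ is a universal nonzero multiple of
$(Y\into\tau)^\sharp\into\psi$. The map $Z\mapsto Z\into\psi$ is a multiple of
an isometry onto its image. So the Ricci identity for $\fe$ expresses
$\nabla_i\tau_{jk}-\nabla_j\tau_{ik}$ polynomially in $\fe$, $\tau$ and
$\operatorname{Rm}$. A 3-tensor which is skew in its last two indices is a
linear function of its skew part in the first two.
\end{proof}

Einstein metrics are real-analytic in geodesic normal coordinates \cite{DK}.
Restricting \eqref{frob} to radial geodesics shows that $\fe$ is then
real-analytic as well. So are its symmetries, since they are Killing fields.

\section{Extension Along Normal Geodesics}\label{extension}

For a metric $g=dt^2+g_t$ write $'=\pa_t$, let $L=\frac12g_t^{-1}g_t'$ be the
shape operator, and let $h=\tr L$. The tangential and normal components of the
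equation $\Ric(g)=-\frac12g$ are
\begin{align}
L'+hL&=g_t^{-1}\Ric(g_t)+\tfrac12\operatorname{Id},\label{tang}\\
h'&=\tfrac12-|L|^2.\label{normal}
\end{align}

\bigskip
\noindent
{\it Proof of Theorem~\ref{main}.}
Suppose $\tau\neq0$ and normalize $\fe$. Set $f=X(\pa_t)$. By \eqref{divX} and
hypothesis (3),
\begin{equation}\label{feq}
f'+hf=7 .
\end{equation}
So $f$ is not identically zero. After translating $t$ and possibly changing its
sign, we can assume that $0\in I$ and $f(0)>0$. Replace $N$ by a closed
coordinate ball in $N$.

We first extend the metric. Let $\cW$ be the span of the $g_t$, and let
$\cW_+\subset\cW$ be the open set of tensors which are positive definite on all
of $N$. Equation \eqref{tang} has the form $g_t''=\Psi(g_t,g_t')$, where for
each $x\in N$ the value $\Psi(\cdot,\cdot)_x$ is a real-analytic function on
$\cW_+\times\cW$. Choose finitely many points of $N$ such that evaluation at
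these points is injective on $\cW$, and choose a linear left inverse of the
evaluation map. Applying both maps to $g_t''=\Psi(g_t,g_t')$ shows that
$(g_t,g_t')$ solves a real-analytic ordinary differential equation on
$\cW_+\times\cW$. Continue the solution to its maximal forward interval
$[0,T)$, where $0<T\leq\infty$.

The curve $t\mapsto g_t\in\cW$ is real-analytic. For each $x\in N$, equations
\eqref{tang} and \eqref{normal} are therefore identities between real-analytic
functions of $t$, and they persist on $[0,T)$. For the same reason $h$ remains
independent of $x$. By \eqref{normal}, so does $|L|$.

Next fix $x_0\in N$ and extend $\fe$ and $\tau$ along the geodesic
$t\mapsto(t,x_0)$ by solving the $\pa_t$ component of \eqref{frob}. This is
again a real-analytic ordinary differential equation. The identities
$|\fe|^2=|\tau|^2=7$ persist for as long as the solution exists, so it exists
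on all of $[0,T)$. Define $X$ and $f$ along the geodesic by the same formulae
as before. Then \eqref{feq} persists. Any 2-form on $\R^7$ can be written
$\sum a_j\omega_j$ in some orthonormal coframe, so the inequality of the
arithmetic and geometric means gives
\begin{equation}\label{fbound}
|f|\leq|X|\leq(7/3)^{3/2}<4 .
\end{equation}
Set $V(t)=\exp\int_0^th$. Then $(Vf)'=7V>0$. Consequently
\begin{equation}\label{Vbound}
f>0\quad\text{and}\quad V\geq f(0)/4\qquad\text{on }[0,T).
\end{equation}

Suppose $T=\infty$. In this case we play $X$ against volume growth, in the
spirit of \cite{P}. Equation \eqref{normal} gives $h'\leq\frac12-\frac16h^2$,
so $\limsup_{t\to\infty}h\leq\sqrt3$. Then \eqref{feq}, \eqref{fbound} and
\eqref{Vbound} give $\liminf_{t\to\infty}f'\geq7-4\sqrt3>0$. This contradicts
\eqref{fbound}.

Suppose now that $T<\infty$. Since $h'\leq\frac12$, the function $V$ is bounded
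above as well as below. Integrating \eqref{normal} twice gives
$$
\int_0^s(s-t)|L|^2\,dt=\tfrac14s^2+sh(0)-\log V(s).
$$
Letting $s\to T$, we conclude that $C:=\int_0^T(T-t)|L|^2\,dt$ is finite. The
Cauchy-Schwarz inequality gives
$$
\Lambda(s):=\int_0^s|L|\,dt\leq\Big(C\log\frac T{T-s}\Big)^{1/2}.
$$
Now $e^{-2\Lambda(t)}g_0\leq g_t\leq e^{2\Lambda(t)}g_0$. Hence for every
$\epsilon>0$, the coordinate components of $g_t$ and $g_t^{-1}$ are
$O((T-t)^{-\epsilon})$ uniformly on $N$. All norms on $\cW$ are equivalent, so
the same holds for the first two spatial derivatives of $g_t$. It therefore
holds for the components of $g_t^{-1}\Ric(g_t)$, and these are integrable on
$[0,T)$, uniformly on $N$. Equation \eqref{tang} can be written
$$
(VL)'=V\left(g_t^{-1}\Ric(g_t)+\tfrac12\operatorname{Id}\right).
$$
So the components of $L$ are bounded. Since $g_t'=2g_tL$, so are those of
$g_t$, $g_t^{-1}$ and $g_t'$. Thus $(g_t,g_t')$ stays in a compact subset of
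$\cW_+\times\cW$. This contradicts the maximality of $T$.
\stopthm

\noindent
{\it Proof of Theorem~\ref{cohomone}.}
Let $\fg$ be the given Lie algebra, and let $N$ be a small connected piece of a
6-dimensional orbit. Use the normal exponential map of $N$ to write
$g=dt^2+g_t$. The elements of $\fg$ are Killing fields tangent to $N$, so they
are tangent to the slices and independent of $t$. The $g_t$ are
$\fg$-invariant, and an invariant tensor field on $N$ is determined by its
value at one point. This gives hypothesis (1) of Theorem~\ref{main}. Hypothesis
(2) holds because both functions are invariant. A Killing field which vanishes
on a hypersurface is zero, so $\fg$ acts effectively on $N$, and hypothesis (3)
follows from Lemma~\ref{unimodular}. Thus $\tau=0$ near $N$, and hence
everywhere since $|\tau|$ is constant.
\stopthm

Unimodularity was used only for hypothesis (3). So the conclusion holds for an
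arbitrary $\fg$ if $X$ vanishes on the orbits. We do not know whether it holds
for every $\fg$.

\section{Coassociative Orbits}\label{orbits}

In this section $\fe$ is a normalized Einstein structure, and $U$ is a
4-dimensional abelian Lie algebra of pointwise independent symmetries with
coassociative orbits. We will derive a contradiction. The argument is local, so
we shrink $M$ freely, and we assume $u>0$.

Let $B$ be the 3-dimensional space of orbits. Let $\theta$ be the $U$-valued
connection form whose kernel is orthogonal to the orbits, and let
$\Phi=d\theta$ be its curvature. Using $\theta$, we identify invariant forms on
$M$ with forms on $B$ with values in $\Lambda^*U^*$. We say that a
$\Lambda^qU^*$-valued $p$-form has type $(p,q)$. Decompositions of this kind
are used in \cite{Bar}, \cite{D}.

The horizontal spaces are associative. If $e^5,e^6,e^7$ is an orthonormal
coframe on $B$, positively oriented for $\fe$, then
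\begin{equation}\label{split}
\fe=e^{567}+\sum_{a=5}^7e^a\wedge w_a,\qquad
\psi=V\varepsilon+e^{67}\wedge w_5+e^{75}\wedge w_6+e^{56}\wedge w_7 .
\end{equation}
Here $\varepsilon$ is a fixed generator of $\Lambda^4U^*$, $V>0$ is the volume
density of the orbits, and $w_a:B\to\Lambda^2U^*$. Define an inner product of
signature $(3,3)$ on $\Lambda^2U^*$ by
$\alpha\wedge\alpha'=(\alpha\cdot\alpha')\varepsilon$. Then
$w_a\cdot w_b=2V\delta_{ab}$. Write
$$
\tau=\tau^{2,0}+\ka\wedge\theta+v,
$$
where $\ka$ is a $U^*$-valued 1-form on $B$ and $v:B\to\Lambda^2U^*$.

\begin{lemma}\label{horizontal}
After shrinking $M$, the coframe can be chosen so that $X=ue^7$. Then
$\ka(e_7)=0$, and there is a nowhere zero function $b$ such that
\begin{equation}\label{dV}
\tau^{2,0}=b\,e^{56},\qquad dV=-bVe^7 .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_4$ be a basis of $U$ which is orthonormal at a given point.
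Bochner's formula for the commuting Killing fields $Y_i$ gives at this point
$$
\Delta_g\log V=\sum_i\left(|(\nabla Y_i)^{\rm hor}|^2-\Ric(Y_i,Y_i)\right)\geq2,
$$
where $(\nabla Y_i)^{\rm hor}$ is the part with both indices horizontal. So we
can assume that $dV$ is nowhere zero.

The $(1,4)$ part of $d\psi=\tau\wedge\fe$ is $dV=\sum(v\cdot w_a)e^a$. The
$(2,4)$ part of $\tau\wedge\psi=0$ then says that $V\tau^{2,0}=-{*_B}dV$. Taking
$e^7=\pm dV/|dV|$ gives \eqref{dV}.

Since $\tau$ is invariant and $U$ is abelian, $d\tau$ vanishes on the orbits.
By \eqref{dtau}, so does $\beta$. Equivalently, the $(3,1)$ part
$2b\,e^{56}\wedge\ka\wedge\theta$ of $\tau\wedge\tau$ vanishes. Hence
$\ka(e_7)=0$, so $e_7\into\tau=0$. For the right choice of sign, $X=ue^7$.
\end{proof}

Put $w=w_7$. The space $e_7^\perp$ is Hermitian, with K\"ahler form
$\omega=e^{56}+w$. It is the orthogonal sum of the complex line spanned by
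$e_5,e_6$ and the vertical complex plane. Write $\tau=\omega(A\cdot,\cdot)$,
where $A$ is the Hermitian endomorphism with eigenvalues $a_j$. In block form,
$$
A=\begin{pmatrix}b&k^*\\k&P\end{pmatrix},\qquad
\ka=w(k,\cdot),\qquad v=w(P\cdot,\cdot).
$$
We regard $k$ as a $U$-valued 1-form on $B$ with $k(e_7)=0$. Set
$$
R=b^2+|k(e_5)|^2>0,\qquad n=w(kk^*\cdot,\cdot)=\ka(e_5)\wedge\ka(e_6).
$$
By \eqref{normalform}, $\beta=e^7\wedge\omega\big((A^2-\frac72)\cdot,\cdot\big)$
and $A^2-\frac72$ is the adjugate of $A$. Thus $\tr P=-b$ and
$\det P=R-\frac72$. Using the Cayley-Hamilton theorem for $P$, we obtain
\begin{equation}\label{adjugate}
A^2-\tfrac72=
\begin{pmatrix}R-\frac72&k^*(b+P)\\(b+P)k&kk^*-bP-R\end{pmatrix}.
\end{equation}
So the $(1,2)$ part of $\beta$ is $X\wedge\gamma$, where
\begin{equation}\label{gamma}
u\gamma=n-bv-Rw .
\end{equation}

If $C$ and $C'$ are Hermitian endomorphisms of the vertical plane, then
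$w(C\cdot,\cdot)$ is orthogonal to $w_5$ and $w_6$, and its inner product with
$w(C'\cdot,\cdot)$ is $V(\tr C\tr C'-\tr CC')$. Define
$$
m=b/u,\qquad E=m\left(R-\tfrac72\right)-1,\qquad \nu=Vn/u .
$$
Then
\begin{equation}\label{products}
\begin{gathered}
v\cdot w=-bV,\qquad v\cdot v=2V\left(R-\tfrac72\right),\qquad\nu\cdot\nu=0,\\
\nu\cdot w=V^2(R-b^2)/u,\qquad\nu\cdot v=V^2E .
\end{gathered}
\end{equation}
The last equation is the expansion $u=\det A=b\det P-k^*(\tr P-P)k$.

By Proposition~\ref{closed} we can write $X=dF$ for a function $F$ on $B$. Take
real-analytic coordinates $(F,z)=(F,z^1,z^2)$ on $B$, ranging over a product of
an interval and a disc, with $z$ constant along the integral curves of $e_7$.
Then $\pa_F=e_7/u$, and $e^{56}=a\,dz^1\wedge dz^2$ for a nowhere zero function
$a$. A dot will denote $\pa_F$.

\begin{lemma}\label{evolution}
The functions $V$, $m$, $R$, $E$ and $\gamma$ depend only on $F$. Moreover
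\begin{gather}
dv=\tfrac32\sum e^aw_a+\gamma\,dF,\qquad \Phi=e^7\wedge k,\qquad
d(V\ka)=0,\label{structure}\\
\dot R=E+2m,\qquad \pa_F(uVa)=7u^{-2}(uVa),\qquad
\dot\nu=-7u^{-2}\nu,\label{scalars}\\
\dot v=\Big(1-\frac3{2R}\Big)\gamma-\frac{3m}{2R}\,v+\frac3{2RV}\,\nu .
\label{vdot}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{dV}, $dV=-mV\,dF$, so $V$ and $m$ depend only on $F$. The $(1,2)$
part of \eqref{dtau} is the first equation of \eqref{structure}. The $(2,2)$
part of $d\beta=0$ is $dF\wedge d\gamma=0$, so $\gamma$ depends only on $F$.
Since $v$ is orthogonal to $w_5$ and $w_6$, the first equation of
\eqref{structure} shows that $v\cdot v$ depends only on $F$. Hence so do $R$
and $E$.

The same equation gives $\dot v=\gamma+\frac32w/u$. Eliminating $w$ by
\eqref{gamma} gives \eqref{vdot}. From \eqref{gamma} and \eqref{products} we
find $v\cdot\gamma=V(\frac72m-1)$, so
$$
\pa_F\left(V(R-\tfrac72)\right)=v\cdot\dot v=V(2m-1).
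$$
This is the equation for $\dot R$.

Since $\tau\wedge\operatorname{Re}\Omega=0$, we have
$d\psi=e^7\wedge\tau\wedge\omega$. The $(2,3)$ part of this equation is
$$
\Phi\into V\varepsilon=e^7\wedge(k\into w)\wedge w
=(e^7\wedge k)\into V\varepsilon,
$$
where the contractions act on the $\Lambda^*U^*$ factor. So
$\Phi=e^7\wedge k$. By \eqref{adjugate}, the $(2,1)$ part of \eqref{dtau} is
$$
d\ka+v(\Phi,\cdot)=e^7\wedge w\big((b+P)k,\cdot\big).
$$
Hence $d\ka=b\,e^7\wedge\ka$. Together with \eqref{dV} this gives $d(V\ka)=0$.

Since also $\ka(\pa_F)=0$, the components of $V\ka$ are independent of $F$.
Therefore so is $V^2an=V\ka(\pa_{z^1})\wedge V\ka(\pa_{z^2})$. The equation for
$uVa$ is \eqref{divX}. Finally $\nu=(V^2an)/(uVa)$, which gives the equation
for $\dot\nu$.
\end{proof}

These equations can be integrated. Shrink the interval so that $E$ is either
identically zero or nowhere zero on it, and translate $F$ so that the interval
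contains $0$. Let $v_0(z)$, $\nu_0(z)$ and $a_0(z)$ be the values of $v$, $\nu$
and $uVa$ at $F=0$. Set
$$
\mu(F,z)=\exp\int_0^F7u^{-2}\,dF .
$$
Define $p(F)>0$, $r(F)>0$ and $G(F)\in\Lambda^2U^*$ by
$$
\dot p=-\frac{3m}{2R}\,p,\quad p(0)=1,\qquad r=\frac3{2pRV},\qquad
\dot G=\Big(1-\frac3{2R}\Big)\frac\gamma p,\quad G(0)=0 .
$$
Then \eqref{scalars} and \eqref{vdot} give
\begin{equation}\label{solution}
\nu=\nu_0/\mu,\qquad uVa=a_0\mu,\qquad v=p\,(v_0+G+\ell\nu_0),
\end{equation}
where the function $\ell(F,z)$ is determined by
\begin{equation}\label{ell}
\dot\ell=r/\mu,\qquad\ell(0,z)=0 .
\end{equation}

\begin{proposition}\label{geodesic}
The function $u$ depends only on $F$.
\end{proposition}
\begin{proof}
Suppose first that $E\equiv0$. Then $\nu\cdot v=0$. Since $\dot\nu$ is a
multiple of $\nu$, it follows that $\nu\cdot\dot v=0$. By \eqref{gamma} and
\eqref{products}, this says
$$
\left(\tfrac32-R\right)\left(Ru^{-2}-m^2\right)=0 .
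$$
But $\dot R=2m$ is nowhere zero. So $u^{-2}=m^2/R$, which depends only on $F$.

Suppose now that $E$ is nowhere zero. Substituting \eqref{solution} into the
formulae \eqref{products} for $\nu\cdot v$ and $v\cdot v$ gives
\begin{equation}\label{finite}
\mu=\frac{p\,(v_0+G)\cdot\nu_0}{V^2E},\qquad
\ell\mu=\frac{2V(R-\frac72)-p^2(v_0+G)\cdot(v_0+G)}{2pV^2E} .
\end{equation}
Choose a disc $D\subset\C$ about $0$ to which $V$, $R$, $E$, $p$, $r$ and $G$
extend holomorphically, the first five without zeros. By \eqref{finite}, there
is a finite-dimensional space $\cL$ of holomorphic functions on $D$ which
contains $\mu(\cdot,z)$ and $(\ell\mu)(\cdot,z)$ for every $z$.

We now compute the determinant of the $2\times2$ matrix
$(\pa_{z^i}v\cdot\pa_{z^j}v)$ in two ways. By \eqref{structure} and
\eqref{solution}, it equals
$$
\left(\tfrac92Va\right)^2=\tfrac{81}4a_0^2\,\mu^2u^{-2}
=\tfrac{81}{28}a_0^2\,\mu\dot\mu .
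$$
On the other hand, $\nu_0$ is orthogonal to $\nu_0$ and to $\pa_{z^i}\nu_0$. It
is also orthogonal to $\pa_{z^i}v_0$, which is a combination of $w_5$ and $w_6$
at $F=0$. So the derivatives of $\ell$ do not contribute, and \eqref{solution}
shows that the determinant equals
$$
p^4\det\big((\pa_{z^i}v_0+\ell\,\pa_{z^i}\nu_0)\cdot
(\pa_{z^j}v_0+\ell\,\pa_{z^j}\nu_0)\big).
$$
Thus for each $z$ there is a polynomial $Q_z$ of degree at most 4, with
coefficients independent of $F$, such that
\begin{equation}\label{area}
p^4Q_z(\ell)=\mu\dot\mu .
\end{equation}
Equations \eqref{ell} and \eqref{area} hold for small real $F$, and hence as
identities between meromorphic functions on $D$. By Lemma~\ref{hurwitz}, there
are only finitely many possibilities for $\mu(\cdot,z)$. By continuity, $\mu$
is independent of $z$. Hence so is $7u^{-2}=\dot\mu/\mu$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{coassoc}.}
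Suppose $\tau\neq0$, normalize $\fe$, and use the notation above. By
Proposition~\ref{geodesic}, $e^7=dF/u=dt$ for a function $t$ of $F$. Choose a
$U$-valued fiber coordinate $\xi$ which is constant along the integral curves
of $e_7$. In the coordinates $(t,z,\xi)$ the metric has the form $dt^2+g_t$,
and $X=u\,dt$. So hypothesis (3) of Theorem~\ref{main} holds. Equation
\eqref{divX} reads $u'+hu=7$, so hypothesis (2) holds as well.

It remains to check hypothesis (1). Let $\cA$ be the algebra of finite sums of
products of a function of $F$ and a function of $z$. It is closed under
differentiation and under integration in $F$. Since $\mu$ and $\ell$ now depend
only on $F$, \eqref{solution} shows that $a$, $a^{-1}$ and the components of
$v$ lie in $\cA$. By \eqref{structure}, so do the components of $\sum e^aw_a$,
of $w$ and of $\ka$.

The Pfaffian of $w$ is $V$, so the entries of $w^{-1}$ are linear in those of
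$w/V$. Hence the components of $k$ lie in $\cA$. We have $\theta=d\xi+\alpha$,
where $\alpha(\pa_F)=0$ and $\dot\alpha=\Phi(\pa_F,\cdot)=k/u$. So the
components of $\theta$ lie in $\cA$. By \eqref{split}, so do the components of
$\fe$ in the coordinates $(F,z,\xi)$.

The density of $\vol$ in these coordinates is a constant multiple of $Va/u$,
which is invertible in $\cA$. The identity
$$
(Y\into\fe)\wedge(Z\into\fe)\wedge\fe=6\,g(Y,Z)\vol
$$
now shows that the components of $g$ lie in $\cA$. Thus the $g_t$ span a
finite-dimensional space. Theorem~\ref{main} gives $\tau=0$, a contradiction.
\stopthm

\noindent
{\it Proof of Corollary~\ref{rank}.}
Normalize $\fe$. Since $X$ is closed and invariant, $X(Y)$ is constant for each
$Y\in\fg$, and it is zero for $Y\in[\fg,\fg]$. If $H^1(M,\R)=0$, then $X$ is
exact, so the constant is also zero whenever $Y$ has a closed orbit. It
therefore suffices to exclude a 4-dimensional abelian subalgebra $U\subset\fg$
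annihilated by $X$.

Let $x$ be a point at which the orbit of $U$ has the largest dimension. If
$Y\in U$ vanishes at $x$, its flow fixes that orbit pointwise and preserves each
nearby orbit. So $\nabla Y=0$ at $x$, and $Y=0$. Thus the orbits near $x$ have
dimension 4. The form $d\tau$ vanishes on them because $U$ is abelian. By
\eqref{normalform}, $\beta$ vanishes on them where $u\neq0$, and hence
everywhere. By \eqref{dtau} they are coassociative. This contradicts
Theorem~\ref{coassoc}.
\stopthm

\section{Appendix}\label{appendix}

The first lemma is standard for transitive group actions. We include a proof
because our orbits are only locally homogeneous.

\begin{lemma}\label{unimodular}
Let $\fg$ be a unimodular Lie algebra of Killing fields on a connected
Riemannian manifold $N$ which spans each tangent space. Then every vector field
$W$ commuting with $\fg$ is divergence-free.
\end{lemma}
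\begin{proof}
Let $x\in N$ have isotropy algebra $\fg_x$. Choose $Z\in\fg$ with $Z_x=W_x$,
and let $S$ be the linearization at $x$ of $W-Z$. Then $\dv W(x)=\tr S$. For
$Y\in\fg$ we have $[Z,Y]=[Y,W-Z]$, whose value at $x$ is $S(Y_x)$. So $\ad Z$
preserves $\fg_x$ and induces $S$ on $\fg/\fg_x=T_xN$.

Linearization embeds $\fg_x$ in $\mathfrak{so}(T_xN)$. By the same formula,
$\ad Z$ acts on $\fg_x$ by the commutator with $\pm S$. This action is skew for
the definite form $\tr(YY')$, so it has trace zero. Hence $\tr S=\tr\ad Z=0$.
\end{proof}

\begin{lemma}\label{hurwitz}
Let $\cL$ be a finite-dimensional complex vector space of holomorphic functions
on a disc $D$ about $0$, and let $p$, $r$ be holomorphic functions on $D$
without zeros. Let $\mathcal M$ be the set of $\mu\in\cL$ with $\mu(0)=1$ for
which there exist $\lambda\in\cL$ and a polynomial $Q$ of degree at most $4$
such that
$$
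(\lambda/\mu)'=r/\mu,\qquad p^4Q(\lambda/\mu)=\mu\mu' .
$$
Then $\mathcal M$ is finite.
\end{lemma}
\begin{proof}
We claim first that no $\mu\in\mathcal M$ has a zero in $D$. At such a zero
$r/\mu$ has a pole, so $\lambda/\mu$ has a pole. The second equation shows that
$Q(\lambda/\mu)$ tends to $0$ there. A polynomial tending to $0$ at infinity is
zero, so $\mu\mu'\equiv0$. Then $\mu\equiv1$, which has no zero.

After clearing denominators, the two equations are polynomial conditions on
$(\mu,\lambda,Q)\in\cL\times\cL\times\C^5$. By Chevalley's theorem,
$\mathcal M$ is a constructible subset of $\cL$. If it is infinite, it is dense
in an affine variety of positive dimension, so it is unbounded. Choose
$\mu_j\in\mathcal M$ with $\|\mu_j\|\to\infty$ such that $\mu_j/\|\mu_j\|$
converges in $\cL$. The limit is not identically zero, it vanishes at $0$, and
it is a locally uniform limit of functions without zeros. This contradicts
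Hurwitz's theorem.
\end{proof}

\end{document}
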